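\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{Reconstruction of the convex hull of cavities with unknown boundary conditions from a single wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
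One wave is emitted from a ball outside unknown cavities and is observed on the same ball for a finite time. The enclosure method is known to give the distance to the cavities from these data, provided that the contributions of different boundary conditions do not cancel. We show that the data give the whole convex hull of the cavities, including the side in the shadow, when the ball lies outside this hull. Well separated cavities are enclosed one by one. The boundary is only of class $C^1$, and Dirichlet, Robin and dissipative conditions may be mixed in an arbitrary and unknown way. For a wave observed on a surrounding sphere for all time, we also express the support function by exponential solutions. This is a counterpart, for every $C^1$ shape, of the single measurement formula for polygons.
\end{abstract}

\section{Introduction}

The enclosure method, due to M. Ikehata, locates an unknown obstacle $D$ by pairing the measured data with special solutions containing a large parameter. In its original elliptic form it yields the support function
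$$h_D(\omega)=\sup_{x\in D}x\cdot\omega\qquad(|\omega|=1),$$
and hence the convex hull of $D$. General shapes can be treated with infinitely many measurements \cite{I00}. With a single measurement the formula was proved for polygons \cite{I99,I04}. Some restriction of this kind is unavoidable, because the method sees only the singularities of the analytic continuation of the field, and these may lie deep inside a smooth obstacle. The range test, the scattering support and the no-response test \cite{PSK,KS,LNPW} have the same limitation. They succeed when the field cannot be continued across the boundary, as at corners or for nowhere analytic boundaries \cite{HNS}, and can fail already for a disc \cite{I19}.

For the wave equation, the enclosure method needs no such restriction on the shape \cite{I10,I12,I13}. Its indicator function, however, measures a shortest length, and the source has to be moved to obtain the hull. Similarly, the classical results on the convex hull in \cite{LP,M77} use all incident directions. Moreover, the formula for the length rests on a monotonicity condition, which gives the indicator function a definite sign. This condition is lost when cavities of different types are present.

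The aim of this paper is to recover the convex hull itself from one wave, with no assumption of monotonicity and none on the shape beyond $C^1$ regularity.

Let $D\subset\R^3$ be a non-empty bounded open set with $C^1$ boundary such that $\Omega=\R^3\setminus\overline D$ is connected, and let $\nu_x$ be the unit normal pointing into $\Omega$. Let $\partial D=\Gamma^d\cup\Gamma^n$ be any measurable partition, and let $\lambda_0,\lambda_1\in L^\infty(\Gamma^n)$ be real valued with $\lambda_1\ge0$. We normalize the speed to $1$, write $\Box=\partial_t^2-\Delta$, and consider
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
\Box u=0&\text{in }(0,\infty)\times\Omega,\\
{\mathcal B}u:=(\partial_{\nu_x}-\lambda_1(x)\partial_t-\lambda_0(x))u=0&\text{on }(0,\infty)\times\Gamma^n,\\
u=0&\text{on }(0,\infty)\times\Gamma^d,\\
u(0,x)=0,\quad\partial_tu(0,x)=f(x)&\text{in }\Omega.
\end{array}\right.
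\end{equation}
All of $D$, $\Gamma^d$, $\lambda_0$ and $\lambda_1$ are unknown. We denote by $B_r(x)$ the open ball with center $x$ and radius $r$. The wave is emitted from $B=B_a(0)$, where $\overline B\subset\Omega$. We take $f$ bounded and radial, with $f=0$ outside $B$ and $\inf_Bf>0$. The characteristic function of $B$ is an example.

Put $V=\{\phi\in H^1(\Omega)\mid\phi=0\text{ a.e. on }\Gamma^d\}$. By standard semigroup theory, (\ref{ibvp}) has a unique weak solution $u\in C([0,\infty);V)\cap C^1([0,\infty);L^2(\Omega))$, and $\|u(t)\|_{H^1(\Omega)}\le Ce^{\sigma_0t}$ for some $\sigma_0>0$. Any $\sigma_0>0$ will do if $\lambda_0\ge0$. Let $u_0$ be the solution in $\R^3$ with the same initial data, and let $u_s=u-u_0$ be the scattered wave. The data are the values of $u_s$ on $(0,T)\times B$. The usual indicator function is, up to a negligible term,
$$I^0_\tau=\int_0^T\!\!\int_Be^{-\tau t}f(x)u_s(t,x)\,dx\,dt.$$
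For cavities of several types, M. Kawashita and W. Kawashita proved the following result, in which $l_0=\dist(D,B)$.

\begin{Thm}[\cite{KK}]\label{known}
Suppose that on each cavity either the Dirichlet condition holds, or $\lambda_1<1-\mu$, or $\lambda_1>1+\mu$, where $\mu>0$. Suppose also that $\partial D$ is $C^4$, $\lambda_1$ is $C^2$, $f\in C^1(\overline B)$, and the minimum points of $|x-y|$ on $\partial D\times\partial B$ are non-degenerate. Then
$$I_\tau^0=\pi\tau^{-4}e^{-2\tau l_0}\big({\mathcal T}_0+O(\tau^{-1/2})\big)+O(\tau^{-1}e^{-\tau T})\qquad(\tau\to\infty),$$
where ${\mathcal T}_0$ is a sum of the reflection coefficients at the nearest points, with positive weights depending on the curvatures.
\end{Thm}

Thus one obtains the number $l_0$ if ${\mathcal T}_0\ne0$. The underlying question, stated as Problem 2.1 in \cite{I15}, is what can be learned about the geometry of $D$ from this one wave. We introduce an indicator function $I_\tau(K)$ depending on a test set $K$. For convex $K$ and an explicit finite $T$, we prove that
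$$\overline D\subset K\ \Longrightarrow\ I_\tau(K)\text{ is bounded},\qquad D\not\subset\overline K\ \Longrightarrow\ I_\tau(K)\to\infty$$
(see Theorem \ref{hull} for the precise setting). We also give a formula for $h_D$ in terms of exponential solutions (Theorem \ref{expo}).

To our knowledge, even the uniqueness of the convex hull from finite time data is new for this class of boundary conditions. Isakov \cite{Is} proved uniqueness for the obstacle from one wave. For a finite time he assumed the Neumann condition or a polygonal shape, and for general impedance obstacles he used all times. Rakesh \cite{R} proved uniqueness for a strictly convex penetrable obstacle in a transmission problem. Recently, Bao, Chen, Lu and Xiong \cite{BCLX} recovered polygons from the waves diffracted by their vertices.

The reason why the time domain does better than a fixed frequency is the following. Suppose that the wave could be continued to a half-space which cuts off a cap on the far side of $D$. The front of the continued wave travels along straight rays, so it would come out of the cavity transversally at the top of the cap. But a front can reach an impenetrable boundary only from the exterior or by creeping along it. This argument concerns supports only, so there are no signs which could cancel.

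In section 2 we describe the parts of the boundary which do not reflect the incident wave. Section 3 contains the main results and reduces the study of $I_\tau(K)$ to a continuation problem. Section 4 deals with arrival times and makes the above argument precise. The results on $I_\tau(K)$ are proved in section 5, and the formula for $h_D$ in section 6. An energy estimate is proved in the appendix.

\section{Matching condition}

We extend $u$, $u_0$ and $u_s$ by zero for $t<0$, so that $\Box u_s=0$ in $\R\times\Omega$. Put
$$\ell(x)=|x|-a.$$
Since $f$ is radial, $u_0(t,x)=F_0(t-\ell(x))/|x|$ for $|x|\ge a$. Here $F_0(s)=\frac12\int_{|a-s|}^a\rho f(\rho)\,d\rho>0$ for $0<s<2a$, and $F_0(s)=0$ otherwise.

In the proofs we regularize in time. Let $\chi(t)=\exp(-t^{-2}(1-t)^{-2})$ for $0<t<1$, and $\chi(t)=0$ otherwise. This function belongs to the Gevrey class of order $3/2$. Hence its Laplace transform $\hat\chi(z)=\int e^{-zt}\chi(t)dt$ satisfies
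\begin{equation}\label{gevrey}
|\hat\chi(z)|\le Ce^{-c|z|^{2/3}}\qquad(\Re z\ge0)
\end{equation}
with some $c>0$. With $*$ denoting convolution in $t$, we set
$$w=\chi*u,\quad w_s=\chi*u_s,\quad F=\chi*F_0,\quad v(t,x)=\frac{F(t-\ell(x))}{|x|}\quad(x\neq0).$$
Then $\Box v=0$ for $x\ne0$, and $w=v+w_s$ outside $B$. We have $F(s)=0$ for $s\le0$ and $F(s)>0$ for $0<s<2a$. Both $w$ and $w_s$ belong to the space $\cX$ of real valued functions in $C^\infty(\R;H^1(\Omega))$ which vanish for $t\le0$.

\begin{Def}\rm
Let ${\mathcal U}\subset\R\times\R^3$ be open, with time slices ${\mathcal U}_t$. We say that $p\in\cX$ is {\it source free} in ${\mathcal U}$ if, for each $t$, we have $p(t)=0$ a.e. on $\Gamma^d\cap{\mathcal U}_t$ and
\begin{equation}\label{weak}
\int_\Omega(\partial_t^2p\,\phi+\nabla p\cdot\nabla\phi)\,dx+\int_{\Gamma^n}(\lambda_1\partial_tp+\lambda_0p)\phi\,dS_x=0
\end{equation}
for all $\phi\in V$ vanishing outside a compact subset of ${\mathcal U}_t$.
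\end{Def}

A partition of unity shows that this property is local. The function $w$ is source free in $\R\times(\R^3\setminus\overline B)$. We use the finite speed of propagation in the following form, which is proved in the appendix.

\begin{Lemma}\label{speed}
Let $\varphi:\R^3\to\R$ be $1$-Lipschitz. If $p\in\cX$ is source free in $\{t<\varphi(x)\}$, then $p=0$ for $t<\varphi(x)$.
\end{Lemma}

For $x\in\partial D$ let $\beta(x)=-\nu_x\cdot x/|x|$ be the cosine of the angle of incidence. On $\Gamma^n$ we have
\begin{equation}\label{Bv}
|x|\,{\mathcal B}v=(\beta-\lambda_1)F'(t-\ell)+\big(\beta/|x|-\lambda_0\big)F(t-\ell).
\end{equation}
Thus a dissipative boundary may absorb the incident wave completely, as it does the disappearing solutions of Majda \cite{M75}.

\begin{Def}[matching condition]\rm
A point of $\partial D$ is {\it matched} if it has a neighborhood in $\partial D$ in which almost every $x$ belongs to $\Gamma^n$ and satisfies $\lambda_1(x)=\beta(x)$ and $\lambda_0(x)=\beta(x)/|x|$. We denote the set of matched points by $\Sigma$.
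\end{Def}

Since $\beta$ is continuous and $\lambda_1\ge0$, we have
\begin{equation}\label{back}
\nu_x\cdot x>0\ \Longrightarrow\ x\notin\Sigma.
\end{equation}
This applies to a point of $\partial D$ farthest from the origin, so the compact set $\partial D\setminus\Sigma$ is not empty.

\begin{Lemma}\label{echo}
(1) $w_s$ is source free outside $\R\times(\partial D\setminus\Sigma)$.

\noindent(2) $u_s$ and $w_s$ vanish for $t<\min_{y\in\partial D\setminus\Sigma}(\ell(y)+|x-y|)$, and in particular for $t<\ell(x)$.

\noindent(3) If $x_0\in\partial D\setminus\Sigma$, there is no neighborhood of $(\ell(x_0),x_0)$ in which $w_s$ vanishes identically.
\end{Lemma}

\noindent{\it Proof.} For $\phi\in V$ with compact support outside $\overline B$, Green's formula shows that the left-hand side of (\ref{weak}) with $p=v$ equals $-\int_{\Gamma^n}({\mathcal B}v)\phi\,dS_x$. By (\ref{Bv}), $w_s=w-v$ is therefore source free near $\R\times\Sigma$. Since $\Box w_s=0$ in $\R\times\Omega$, (1) follows.

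The minimum in (2) is a $1$-Lipschitz function $\varphi\ge\ell$ which equals $\ell$ on $\partial D\setminus\Sigma$. If $x\in\partial D\setminus\Sigma$ and $t<\ell(x)$, then $w_s=w$ near $(t,x)$. Hence $w_s$ is source free in $\{t<\varphi\}$, and vanishes there by Lemma \ref{speed}. The same holds with $\chi(t/\varepsilon)$ in place of $\chi(t)$, and letting $\varepsilon\to0$ gives the assertion for $u_s$.

For (3), suppose that $x_0\in\partial D$ and $w=v$ near $(\ell(x_0),x_0)$. Since $v>0$ just after the time $\ell(x)$, the set $\Gamma^d$ has measure zero near $x_0$. Every smooth function supported near $x_0$ is then a test function. Hence, for a.e. $x$ near $x_0$, the right-hand side of (\ref{Bv}) vanishes for all $t$ near $\ell(x)$. If one of its coefficients were not zero, uniqueness for this ordinary differential equation would give $F=0$ near $0$, which is false. Thus $x_0\in\Sigma$.\qed

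By a {\it path in} an open set we mean a rectifiable curve which lies in that set except possibly for its end points. For $x,y\in\overline\Omega$, let $d(x,y)<\infty$ be the infimum of the lengths of the paths in $\Omega$ from $x$ to $y$. For $x_0\in\partial D$ we put
$$
t_*(x_0)=\begin{cases}\inf_{y\in\overline B}d(y,x_0)&(x_0\notin\Sigma),\\
\inf_{y\in\partial D\setminus\Sigma}\big(\ell(y)+d(y,x_0)\big)&(x_0\in\Sigma),\end{cases}
$$
$$
\cE(x_0)=\{y\in\R^3\mid\ell(y)+|y-x_0|\le t_*(x_0),\ (y-x_0)\cdot\nu_{x_0}\ge0\}.
$$
The set $\cE(x_0)$ is the part of a solid spheroid with foci $0$ and $x_0$ which lies on the outer side of the tangent plane. It contains $x_0$, because $t_*(x_0)\ge\ell(x_0)$.

\section{Main results and a reduction of $I_\tau(K)$}

A {\it test set} is an open set $K\subset\R^3$ with $\overline K\cap\overline B=\emptyset$. For $g\in L^2((0,T)\times K)$, extended by zero, we put
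\begin{equation}\label{RK}
(R_Kg)(t,x)=\int_K\frac{g(t-\ell(y)-|x-y|,\,y)}{4\pi|x-y|}\,dy.
\end{equation}
This is the wave radiated by sources in $K$ which stay silent until the incident front reaches them. The operator $R_K$ is bounded from $L^2((0,T)\times K)$ to $L^2((0,T)\times B)$ and does not depend on the unknowns. We define the indicator function by
$$
I_\tau(K)=\big((R_KR_K^*+\tau^{-1})^{-1}u_s,\ u_s\big)_{L^2((0,T)\times B)}\qquad(\tau>0).
$$
It is a time dependent form of the range test of Potthast, Sylvester and Kusiak \cite{PSK}, with the delay $\ell(y)$ built in.

Let $\cO_1,\dots,\cO_m$ be known open balls with $\overline D\subset\bigcup_j\cO_j$. We denote their radii by $r_j$, and assume that $L_j=\dist(B,\cO_j)>0$ and
\begin{equation}\label{sep}
\ell(y)+|y-x|>L_j+8r_j\qquad(x\in\overline{\cO_j},\ y\in\overline{\cO_i},\ i\ne j).
\end{equation}
This says that no ball is close to the route from $B$ to another one. For $m=1$ condition (\ref{sep}) is void, and a ball $\cO_1$ exists whenever $\overline B$ does not meet the convex hull of $\overline D$. Each set $D_j=D\cap\cO_j$ may consist of several cavities. Our main result is the following.

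\begin{Thm}\label{hull}
Let $T\ge\max_j(2L_j+13r_j)$, and let $K=\bigcup_jK_j$, where $K_j\subset\cO_j$ is open and convex.

\noindent(1) If $\overline D\subset K$, then $\sup_{\tau>0}I_\tau(K)<\infty$.

\noindent(2) If $D\not\subset\overline K$, then $\lim_{\tau\to\infty}I_\tau(K)=\infty$.

\noindent In particular, let $K(j,\omega,h)$ be obtained from $\bigcup_i\cO_i$ by removing the points of $\cO_j$ with $x\cdot\omega\ge h$. Then
$$h_{D_j}(\omega)=\inf\big\{h\in\R\ \big|\ \sup_{\tau>0}I_\tau(K(j,\omega,h))<\infty\big\}\qquad(\omega\in S^2).$$
\end{Thm}

Thus the data on $(0,T)\times B$ give the convex hull of every $D_j$, and $D_j$ itself if it is convex. Part (2) is a consequence of a criterion for individual boundary points, which holds for all test sets and does not involve the balls $\cO_j$.

\begin{Thm}\label{point}
Let $K$ be a test set and let $x_0\in\partial D$ satisfy $\cE(x_0)\cap\overline K=\emptyset$. Suppose that $x_0$ is joined to $\overline B$ by a path in $\Omega\setminus\overline K$ of length less than $T-t_*(x_0)$. Then $\lim_{\tau\to\infty}I_\tau(K)=\infty$.
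\end{Thm}

This criterion also gives the illuminated surface, convex or not, as soon as its echo has had time to return. We write $[x,y]$ for the closed segment from $x$ to $y$.

\begin{Cor}\label{visible}
Assume that $\beta\le0$ on $\Sigma$, which holds for example if $\lambda_0\le0$. Consider the open sets $G$, star-shaped about $0$, such that $\overline B\subset G\subset\{\ell<T/2\}$ and $I_\tau(\R^3\setminus\overline G)$ is bounded. Their union is $\{x\mid[0,x]\subset\Omega,\ \ell(x)<T/2\}$.
\end{Cor}

Next we turn to exponential solutions. Let $\cO$ be any open ball containing $\overline D$. The position of $B$ is now arbitrary, and the wave is observed on $\partial\cO$ for all $t>0$. Fix $\sigma>\sigma_0$ and put $\hat u_s(z,x)=\int_0^\infty e^{-zt}u_s(t,x)dt$. For $\Re z\ge\sigma$ and $\zeta\in{\mathbb C}^3$ with $\zeta\cdot\zeta=z^2$, we define
$$
A(z,\zeta)=e^{-az}\int_{\partial\cO}\big((\zeta\cdot n)\hat u_s-\partial_n\hat u_s\big)e^{\zeta\cdot x}\,dS_x,
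$$
where $n$ is the outer unit normal. We use evanescent and real exponentials:
\begin{align*}
J_\tau(\omega)&=\max\{|A(z,\zeta)|\mid\zeta\cdot\zeta=z^2,\ \Re\zeta=\tau\omega,\ \Re z=\sigma,\ |z|\le\tau^2\},\\
h^{\rm ev}(\omega)&=\limsup_{\tau\to\infty}\frac1\tau\log J_\tau(\omega),\\
h^{\rm re}(\omega)&=\sup_{\theta\in S^2,\ \theta\cdot\omega>0}\ \frac1{2\,\theta\cdot\omega}\limsup_{\tau\to\infty}\frac1\tau\log|A(\tau,\tau\theta)|.
\end{align*}

\begin{Thm}\label{expo}
For every $\omega\in S^2$ we have $h_D(\omega)=\max\{h^{\rm ev}(\omega),h^{\rm re}(\omega)\}$. If $h_D(\omega)>0$, that is, if the supporting plane touches $D$ on its shadow side, then
$$\limsup_{\tau\to\infty}\frac1\tau\log J_\tau(\omega)=h_D(\omega).$$
\end{Thm}

For fixed $z$, the function $A(z,\zeta)$ has the same form as the indicator function for polygons in \cite{I04}. The only change needed on the shadow side of a smooth obstacle is to let the frequency grow with $\tau$. In the next two examples, Theorem \ref{known} does not give $l_0$.

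\begin{Example}\rm
Let $D$ consist of a Dirichlet ball and a Neumann ball which are symmetric about the origin. Their reflection coefficients are $-1$ and $1$, so ${\mathcal T}_0=0$. Suppose that they lie in known symmetric balls $\cO_1,\cO_2$ of radius $r$ at a distance $L\ge4r$ from $B$. Then (\ref{sep}) holds, and Theorem \ref{hull} recovers both cavities for $T\ge2L+13r$.
\end{Example}

\begin{Example}\rm
Let $D$ be a ball, $\Gamma^d=\emptyset$, $\lambda_1=\max\{\beta,0\}$ and $\lambda_0=\lambda_1/|x|$. The whole illuminated side is matched. By Lemma \ref{echo} (2), $u_s$ vanishes on $B$ up to a time strictly greater than $2l_0$. Hence the decay rate of $I_\tau^0$ does not give $l_0$, and the assumption of Corollary \ref{visible} cannot be dropped. Theorems \ref{hull} and \ref{expo} nevertheless recover $D$.
\end{Example}

\begin{Remark}\rm
The results concern exact data, and we do not prove a stability estimate. Nor do we claim to recover boundary points which are both hidden from the source and interior to the convex hull of $D_j$. Corners are not covered, since Lemma \ref{nolaunch} below uses a tangent plane.
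\end{Remark}

We now reduce the behavior of $I_\tau(K)$ to a continuation problem. Put
$$\ell_K(x)=\inf_{y\in K}(\ell(y)+|x-y|),$$
and note that $\ell_K\ge\max\{\ell,0\}$.

\begin{Lemma}\label{reduction}
Let $K$ be a test set.

\noindent(1) If $\overline D\subset K$, then $I_\tau(K)$ is bounded.

\noindent(2) If $I_\tau(K)$ does not tend to $\infty$, there is a distribution $U$ on $\R\times\R^3$ such that $\Box U=0$ outside $\R\times\overline K$, $U=0$ for $t<\ell_K(x)$, and $U=w_s$ in $(-\infty,T)\times B$.
\end{Lemma}

\noindent{\it Proof.} Solving the normal equation gives
$$I_\tau(K)=\min_g\big(\|g\|^2_{L^2((0,T)\times K)}+\tau\|R_Kg-u_s\|^2_{L^2((0,T)\times B)}\big).$$
Hence $I_\tau(K)$ is non-decreasing, and it is bounded if $u_s$ lies in the range of $R_K$. Conversely, if it is bounded, a weak limit $g$ of minimizers satisfies $R_Kg=u_s$.

(1) Take $\psi$ with $1-\psi\in C_0^\infty(K)$ and $\psi=0$ near $\overline D$, and put
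\begin{equation}\label{source}
q=\Box(\psi u_s)=-2\nabla\psi\cdot\nabla u_s-(\Delta\psi)u_s\in C(\R;L^2(K)).
\end{equation}
Then $\psi u_s$ is the retarded potential of $q$, and $q=0$ for $t<\ell(x)$ by Lemma \ref{echo} (2). Thus $R_Kg=u_s$ on $(0,T)\times B$ for $g(t,y)=q(t+\ell(y),y)$, $0<t<T$.

(2) Take $g$ with $R_Kg=u_s$ on $(0,T)\times B$. Formula (\ref{RK}) defines $R_Kg$ on all of $\R\times\R^3$. Since $\supp\chi\subset[0,\infty)$, the function $U=\chi*R_Kg$ has the stated properties.\qed

\section{Arrival times of continued waves}

Let $G\subset\R^3$ be open and $S\le\infty$. We denote by $\cW(G,S)$ the set of distributions $U$ on $(-\infty,S)\times G$ which satisfy $\Box U=0$ and vanish for $t<t_-$, with some $t_-$ depending on $U$. The {\it arrival time} of $U$ is
$$\alpha_U(x)=\min\big(\{S\}\cup\{t\mid(t,x)\in\supp U\}\big)\qquad(x\in G).$$
It is bounded below. The next lemma is a form of classical facts on supports (cf. John \cite{J} and \cite[Sections 8.5, 8.6]{H}). We derive it from Holmgren's theorem \cite[Theorem 8.6.5]{H}: a distribution solution of $\Box U=0$ which vanishes on one side of a smooth non-characteristic hypersurface near a point of that hypersurface vanishes in a neighborhood of the point.

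\begin{Lemma}\label{rays}
Let $U\in\cW(G,S)$.

\noindent(1) If $x,y\in G$ are joined by a path in $G$ of length $L$, then $\alpha_U(x)\le\alpha_U(y)+L$.

\noindent(2) If $\alpha_U(x)<S$, there is $\theta\in S^2$ such that
\begin{equation}\label{ray}
\alpha_U(x-r\theta)=\alpha_U(x)-r
\end{equation}
for all small $r>0$. For every such $\theta$, (\ref{ray}) holds as long as $[x-r\theta,x]\subset G$.
\end{Lemma}

We call such a vector $\theta$ a {\it direction of arrival} at $x$.

\medskip
\noindent{\it Proof.} By restricting $U$, it suffices to treat finite $S$. We write $\alpha=\alpha_U$ and take $r>0$ with $\overline{B_r(x)}\subset G$.

(1) Let $t_0<\alpha(x)$ and $\varepsilon>0$, and put
$$\Psi(t,y)=t+\rho+\frac{\varepsilon\rho}{r-\rho},\qquad\rho=|y-x|<r.$$
The set $\supp U\cap\{\Psi\le t_0\}$ is compact and does not meet $\{\rho=0\}$. If it were not empty, $\Psi$ would attain its minimum on $\supp U$ at a point where $\Psi$ is smooth and $|\nabla_y\Psi|>|\partial_t\Psi|$. This contradicts Holmgren's theorem. Letting $\varepsilon\to0$ and $t_0\to\alpha(x)$, we obtain $\alpha(y)\ge\alpha(x)-|x-y|$ in $B_r(x)$. Hence $\alpha$ is locally $1$-Lipschitz, which proves (1).

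(2) Take $\psi\in C_0^\infty(B_r(x))$ with $\psi=1$ on $B_{r-\varepsilon}(x)$. Since $\psi U$ is the retarded potential of $\Box(\psi U)$, the point $(\alpha(x),x)$ lies in the forward cone of a point of $\supp\Box(\psi U)$. Thus $\alpha(y)+|x-y|\le\alpha(x)$ for some $y$ with $r-\varepsilon\le|y-x|\le r$. Letting $\varepsilon\to0$, we find $\theta$ with $\alpha(x-r\theta)\le\alpha(x)-r$. By (1), (\ref{ray}) holds along the whole segment $[x-r\theta,x]$.

Suppose now that (\ref{ray}) holds along a segment $[y,x]\subset G$, and let $\theta'$ be a direction of arrival at $y$. For small $\rho>0$, (1) gives
$$2\rho=\alpha(y+\rho\theta)-\alpha(y-\rho\theta')\le\rho|\theta+\theta'|.$$
Hence $\theta'=\theta$, and (\ref{ray}) continues beyond $y$. Since $\alpha$ is continuous, (2) follows.\qed

The following lemma is the main step. It says that a front cannot come out of a cavity.

\begin{Lemma}\label{nolaunch}
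Let $Y\in\cW(G,S)$, $x_0\in G\cap\partial D$ and $\alpha_Y(x_0)<S$. Suppose that there are a ball $N\subset G$ centered at $x_0$ and a function $p\in\cX$, source free in $\R\times N$, such that $Y=p$ in $(-\infty,S)\times(N\cap\Omega)$. Then $Y$ has a direction of arrival $\theta$ at $x_0$ with $\theta\cdot\nu_{x_0}\le0$.
\end{Lemma}

\noindent{\it Proof.} Write $\alpha=\alpha_Y$ and $\nu=\nu_{x_0}$, and suppose that the assertion is false. By Lemma \ref{rays}, we have $\alpha<S$ near $x_0$, and there (\ref{ray}) holds on segments of a uniform length. A limit of directions of arrival at points tending to $x_0$ is therefore a direction of arrival at $x_0$. Hence there is $c\in(0,1)$ such that $\theta\cdot\nu\ge c$ for all directions of arrival at all points near $x_0$.

At a point where $\alpha$ is differentiable, we have $|\nabla\alpha|\le1$ and $\nabla\alpha\cdot\theta=1$, so that $\nabla\alpha=\theta$. It follows that
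\begin{equation}\label{gain}
|\nabla\alpha-c\nu|^2\le1-c^2\qquad\text{a.e. near }x_0.
\end{equation}
Put $\varepsilon=1-\sqrt{1-c^2}$. We shrink $N=B_{2r}(x_0)$ so that $\alpha<S$ and (\ref{gain}) hold in $N$, and
$$(x-x_0)\cdot\nu\ge-\frac\varepsilon2|x-x_0|\qquad(x\in N\cap\overline\Omega).$$
This is possible because $\partial D$ is $C^1$. Define
$$\varphi(x)=\alpha(x)-c\,(x-x_0)\cdot\nu-\varepsilon|x-x_0|+\frac{\varepsilon r}4\qquad(x\in N).$$
By (\ref{gain}), $\varphi$ is $1$-Lipschitz on $N$, and we extend it to a $1$-Lipschitz function on $\R^3$. By the choice of $N$,
\begin{equation}\label{below}
\varphi(x)\le\alpha(x)\qquad(x\in N\cap\overline\Omega,\ |x-x_0|\ge r/2).
\end{equation}

Take a real valued $\psi\in C_0^\infty(N)$ with $\psi=1$ on $B_r(x_0)$. The function $\psi p\in\cX$ is source free in $\R\times B_r(x_0)$. By (\ref{below}), it vanishes where $t<\varphi(x)$ and $|x-x_0|>r/2$. It is therefore source free in $\{t<\varphi\}$, and vanishes there by Lemma \ref{speed}. This gives $\alpha\ge\min\{\varphi,S\}$ in $B_r(x_0)\cap\Omega$, and by continuity at $x_0$. But $\alpha(x_0)$ is smaller than both $\varphi(x_0)$ and $S$, a contradiction.\qed

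We apply Lemma \ref{rays} (1) to $w_s\in\cW(\Omega,\infty)$ and $v+w_s\in\cW(\Omega\setminus\{0\},\infty)$. Since $\partial D$ is $C^1$, any two points of $\Omega$ close to a given boundary point are joined by a short path in $\Omega$. Hence both arrival times extend continuously to $\partial D$, and Lemma \ref{rays} (1) remains valid for end points on $\partial D$. By Lemma \ref{echo} (2) and (3),
\begin{equation}\label{first}
\alpha_{w_s}=\ell\qquad\text{on }\partial D\setminus\Sigma.
\end{equation}
Since $w_s=0$ for $t\le0$, we also have $\alpha_{v+w_s}=\ell\le0$ on $\overline B\setminus\{0\}$. Consequently
\begin{equation}\label{arrive}
\alpha_{w_s}\le t_*\ \text{ on }\Sigma,\qquad\alpha_{v+w_s}\le t_*\ \text{ on }\partial D\setminus\Sigma.
\end{equation}

\begin{Prop}\label{key}
Let $x_0\in G\cap\partial D$, $S>t_*(x_0)$ and $U\in\cW(G,S)$. Suppose that $U=w_s$ in $(-\infty,S)\times(N\cap\Omega)$ for a ball $N\subset G$ centered at $x_0$. If $x_0\in\Sigma$ or $\nu_{x_0}\cdot x_0>0$, then there is $\theta\in S^2$ with $\theta\cdot\nu_{x_0}\le0$ such that
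\begin{equation}\label{keyineq}
\min\{\alpha_U,\ell\}(x_0-r\theta)\le t_*(x_0)-r
\end{equation}
for all $r\ge0$ with $[x_0-r\theta,x_0]\subset G$.
\end{Prop}

\noindent{\it Proof.} Let $x_0\in\Sigma$. Then $w_s$ is source free near $\R\times\{x_0\}$, and $\alpha_U(x_0)\le t_*(x_0)$ by (\ref{arrive}). We apply Lemma \ref{nolaunch} with $Y=U$ and $p=w_s$, and (\ref{keyineq}) follows from (\ref{ray}).

Let $\nu_{x_0}\cdot x_0>0$. The wave $Y=U+v\in\cW(G\setminus\{0\},S)$ coincides with $p=w$ on the exterior side near $x_0$. By (\ref{back}) and (\ref{arrive}), $\alpha_Y(x_0)\le t_*(x_0)$. Let $\theta$ be given by Lemma \ref{nolaunch}. The half-line $x_0-r\theta$, $r\ge0$, misses the origin, because $\nu_{x_0}\cdot(x_0-r\theta)>0$. Since $\alpha_Y\ge\min\{\alpha_U,\ell\}$, (\ref{keyineq}) again follows from (\ref{ray}).\qed

\section{Divergence of $I_\tau(K)$}

\noindent{\it Proof of Theorem \ref{point}.} Suppose that $I_\tau(K)$ does not tend to $\infty$, and let $U$ be given by Lemma \ref{reduction} (2). Let $L$ be the length of the given path, and choose $S$ with $t_*(x_0)<S<T-L$.

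The difference $U-w_s$ belongs to $\cW(\Omega\setminus\overline K,T)$, and its arrival time equals $T$ on $\overline B$. Since $x_0\notin\overline K$, all points of $\Omega$ near $x_0$ are joined to $\overline B$ by paths in $\Omega\setminus\overline K$ of length less than $T-S$. By Lemma \ref{rays} (1),
\begin{equation}\label{agree}
U=w_s\qquad\text{in }(-\infty,S)\times(N\cap\Omega)
\end{equation}
for a small ball $N$ centered at $x_0$.

Assume first that $x_0\in\Sigma$ or $\nu_{x_0}\cdot x_0>0$. We apply Proposition \ref{key} with $G=\R^3\setminus\overline K$. Since $\alpha_U\ge\min\{\ell,S\}$, we obtain
$$\ell(x_0-r\theta)+r\le t_*(x_0)$$
as long as $[x_0-r\theta,x_0]$ misses $\overline K$. This cannot hold for all $r\geq0$, so the half-line has a first point $y$ in $\overline K$. It satisfies $\ell(y)+|y-x_0|\le t_*(x_0)$ and $(y-x_0)\cdot\nu_{x_0}\ge0$. Thus $y\in\cE(x_0)\cap\overline K$, contrary to the assumption.

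It remains to treat the case $x_0\notin\Sigma$ and $\nu_{x_0}\cdot x_0\le0$. Then $[0,x_0]\subset\cE(x_0)$, so the closed set $\overline K$ misses this segment. Hence $\ell_K(x_0)>\ell(x_0)$, and $U$ vanishes near $(\ell(x_0),x_0)$. Since $\ell(x_0)<S$, this and (\ref{agree}) contradict Lemma \ref{echo} (3).\qed

\noindent{\it Proof of Theorem \ref{hull}.} Part (1) is Lemma \ref{reduction} (1), and the formula for $h_{D_j}$ follows from (1) and (2). We prove (2).

By (\ref{sep}), the closed balls $\overline{\cO_i}$ are disjoint, and the shortest segment from $\overline B$ to $\overline{\cO_j}$ misses the other closed balls. Choose $j$ with $D_j\not\subset\overline{K_j}$. Since $K_j$ is convex, there is $\omega\in S^2$ with $\sup_{K_j}x\cdot\omega<h_{D_j}(\omega)$. Take $x_0\in\partial D_j$ with $x_0\cdot\omega=h_{D_j}(\omega)$. Then $\nu_{x_0}=\omega$.

Consider the path which goes from $x_0$ in the direction $\omega$ to $\partial\cO_j$, then along a great circle to the point nearest to $B$, and then straight to $\overline B$. It is a path in $\Omega$ of length at most $L_j+(\pi+2)r_j$. Using a slightly larger sphere, we make it a path in $\Omega\setminus\overline K$ with an arbitrarily small increase in length.

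Next let $x_1$ be a point of $\overline{D_j}$ farthest from the origin. Then $x_1\notin\Sigma$ by (\ref{back}). Moving radially outward from $x_1$, we reach a point $x_2\in\partial\cO_j$ with $\ell(x_1)+|x_2-x_1|=\ell(x_2)\le L_j+2r_j$. From $x_2$ we reach $x_0$ by a path in $\Omega$ of length at most $(\pi+2)r_j$. Hence, whether or not $x_0$ is matched,
$$t_*(x_0)\le L_j+(\pi+4)r_j<L_j+8r_j.$$

By (\ref{sep}), $\cE(x_0)$ misses $\overline{\cO_i}$ for $i\ne j$. By the choice of $\omega$ it also misses $\overline{K_j}$. Finally, $2L_j+(2\pi+6)r_j<T$. Thus Theorem \ref{point} applies.\qed

\noindent{\it Proof of Corollary \ref{visible}.} Let $[0,x]\subset\Omega$ and $\ell(x)<T/2$. For small $\varepsilon$, the $\varepsilon$-neighborhood $G$ of $\overline B\cup[0,x]$ is star-shaped, lies in $\{\ell<T/2\}$, and has its closure in $\Omega$. Its indicator function is bounded by Lemma \ref{reduction} (1).

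Conversely, let $G$ be one of the sets in the statement, and suppose that $G\not\subset\Omega$. Then the directions of the points of $G\cap D$ form a non-empty open subset of $S^2$. By Sard's theorem, one of them is a regular value of the $C^1$ map $\partial D\ni x\mapsto x/|x|\in S^2$. The first point $x_0$ of $\partial D$ in this direction belongs to $G$ and satisfies $\beta(x_0)>0$. Hence $x_0\notin\Sigma$, $t_*(x_0)=\ell(x_0)<T/2$ and $\cE(x_0)=[0,x_0]\subset G$. Theorem \ref{point}, with the radial path, gives $I_\tau(\R^3\setminus\overline G)\to\infty$. This is a contradiction, so $G\subset\Omega$.\qed

\section{Growth rates of $A(z,\zeta)$}

In this section we prove Theorem \ref{expo}. We fix $\omega$, write $h_D=h_D(\omega)$, and take $x_0\in\partial D$ with $x_0\cdot\omega=h_D$, so that $\nu_{x_0}=\omega$. We write $x=x'+s\omega$ with $x'\in\omega^\perp$.

\subsection{Upper bounds}

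Let $q$ be given by (\ref{source}), where $K$ is the $\varepsilon$-neighborhood $D_\varepsilon$ of $D$ and $\varepsilon$ is small. Its Laplace transform is $\hat q=(z^2-\Delta)(\psi\hat u_s)$. Green's formula in $\cO$ gives
\begin{equation}\label{Aq}
A(z,\zeta)=e^{-az}\int e^{\zeta\cdot x}\hat q(z,x)\,dx=\iint e^{\zeta\cdot x-z(t+a)}q(t,x)\,dx\,dt.
\end{equation}
We have $\|q(t)\|_{L^2}\le C_\varepsilon e^{\sigma_0t}$, and $t+a\ge|x|$ on $\supp q$. Therefore
\begin{equation}\label{upper}
|A(z,\zeta)|\le C_\varepsilon\sup_{x\in D_\varepsilon}\exp\big(x\cdot\Re\zeta-|x|\Re z\big)\qquad(\Re z\ge\sigma).
\end{equation}
This gives $h^{\rm ev}(\omega)\le h_D$. Since $\theta-2(\theta\cdot\omega)\omega$ is a unit vector, we have $\theta\cdot x-|x|\le2(\theta\cdot\omega)(x\cdot\omega)$. Thus (\ref{upper}) also gives $h^{\rm re}(\omega)\le h_D$.

\subsection{Evanescent exponentials}

As in the theory of the scattering support \cite{KS}, slower growth of $A$ leads to a continuation of the wave.

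\begin{Lemma}\label{ev}
If $h^{\rm ev}(\omega)<h_D$, then $h_D\le0$ and $x_0\notin\Sigma$.
\end{Lemma}

\noindent{\it Proof.} We use the plane wave expansion of the fundamental solution,
$$\int_{\omega^\perp}e^{\xi\cdot x'}\frac{e^{-z|x-y|}}{4\pi|x-y|}\,dx'=\frac{e^{-\kappa s}}{2\kappa}e^{(\xi+\kappa\omega)\cdot y}\qquad(s>y\cdot\omega).$$
Here $\xi\in{\mathbb C}^3$, $\xi\cdot\omega=0$, $|\Re\xi|<\Re z$, and $\kappa=\sqrt{z^2-\xi\cdot\xi}$ has positive real part. With (\ref{Aq}) it yields, for $s>h_D$,
\begin{equation}\label{plane}
\int_{\omega^\perp}e^{\xi\cdot x'}\hat w_s(z,x'+s\omega)\,dx'=\hat\chi(z)\frac{e^{az-\kappa s}}{2\kappa}A(z,\xi+\kappa\omega).
\end{equation}
Let $P(z,\eta,s)$ be the right-hand side for $\Re z=\sigma$ and $\xi=i\eta$, $\eta\in\omega^\perp$. It is defined for all $s$. Put $\tau=\Re\kappa$. From $\kappa^2=z^2+|\eta|^2$ we get $\tau\ge\sigma$ and $|\eta|^2\le\tau^2+|z|^2$.

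Choose $h$ with $h^{\rm ev}(\omega)<h<h_D$. If $|z|\le\tau^2$, then $|A(z,i\eta+\kappa\omega)|\le Ce^{\tau h}$. This follows from the choice of $h$ for large $\tau$, and from (\ref{upper}) for bounded $\tau$. If $|z|>\tau^2$, then (\ref{upper}) gives the bound $Ce^{\tau h+C|z|^{1/2}}$. By (\ref{gevrey}), in both cases
$$|P(z,\eta,s)|\le C\exp\big(-\tau(s-h)-c'|z|^{2/3}\big)$$
with $c'>0$. So $P$ and its derivatives in $s$ decrease rapidly in $(z,\eta)$, locally uniformly in $s>h$. Consequently
\begin{equation}\label{cont}
U(t,x)=(2\pi)^{-3}\iint e^{zt-i\eta\cdot x'}P(z,\eta,s)\,d(\Im z)\,d\eta
\end{equation}
is a smooth solution of $\Box U=0$ in $\R\times G$, where $G=\{s>h\}$. By (\ref{plane}) and the inversion formulas, $U=w_s$ for $s>h_D$.

For each $\eta$, the function $p(t,s)=\int e^{zt}P(z,\eta,s)\,d(\Im z)$ satisfies $\partial_s^2p=\partial_t^2p+|\eta|^2p$ and vanishes for $t\le0$, $s>h_D$. This equation is hyperbolic with speed $1$ when $s$ is taken as the evolution variable. Hence $p=0$ for $t<h-h_D$ and $s>h$, and so $U\in\cW(G,\infty)$.

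Lemma \ref{rays} (1), applied to $U-w_s$ in $G\cap\Omega$, shows that $U=w_s$ for all $t$ at the points of $\Omega$ near $x_0$. Suppose that $x_0\in\Sigma$ or $h_D=\nu_{x_0}\cdot x_0>0$, and take $\theta$ from Proposition \ref{key}. Since $\theta\cdot\omega\le0$, the half-line $x_0-r\theta$ stays in $G$, and (\ref{keyineq}) holds for all $r\ge0$. This is impossible, because $\alpha_U$ and $\ell$ are bounded below.\qed

Together with the upper bound, Lemma \ref{ev} proves the second assertion of Theorem \ref{expo}.

\subsection{Real exponentials}

To prove the first assertion, suppose that $\max\{h^{\rm ev}(\omega),h^{\rm re}(\omega)\}<h<h_D$. By Lemma \ref{ev}, we have $h<0$ and $x_0\notin\Sigma$. We shall show that $w_s$ reaches $x_0$ later than (\ref{first}) allows.

Fix $s>h_D$. By (\ref{cont}), $w_s$ is smooth and $O(e^{\sigma t})$ on the plane $x\cdot\omega=s$. For $b\in\omega^\perp$ with $|b|<1$, put $\theta=b+\sqrt{1-|b|^2}\,\omega$ and
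$$Q(\rho,b)=\int_{\omega^\perp}w_s(\rho+b\cdot x',\,x'+s\omega)\,dx'.$$
By Lemma \ref{echo} (2), the integrand vanishes unless $(1-|b|)|x'|\le\rho+a$. Hence $Q$ is smooth, vanishes for $\rho<-a$, and grows at most exponentially in $\rho$. Formula (\ref{plane}) with $z=\tau$ and $\xi=\tau b$, together with $h^{\rm re}(\omega)<h$, gives
$$\int e^{-\tau\rho}Q(\rho,b)\,d\rho=O(e^{-\tau\rho_b})\quad(\tau\to\infty),\qquad\rho_b=(s-2h)\,\theta\cdot\omega-a.$$
It follows that $\int_{-\infty}^{\rho_b}e^{z(\rho_b-\rho)}Q(\rho,b)\,d\rho$ is an entire function of exponential type which is bounded on the real and imaginary axes. It is constant by the theorems of Phragm\'en--Lindel\"of and Liouville, and it tends to $0$ as $z\to-\infty$. Thus $Q=0$ on the open set $\{(\rho,b)\mid\rho<\rho_b\}$.

We now use the moment argument known for the Radon transform \cite{St}. For every multi-index $\gamma$,
$$\partial_b^\gamma Q=\partial_\rho^{|\gamma|}\int_{\omega^\perp}(x')^\gamma w_s(\rho+b\cdot x',\,x'+s\omega)\,dx'.$$
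The integral vanishes for $\rho<-a$, and hence for all $\rho<\rho_b$. A compactly supported function whose moments all vanish is zero. Therefore $w_s(t,x)=0$ for $t<\theta\cdot(x-2h\omega)-a$.

Since $s>h>2h$, we may take $\theta=(x-2h\omega)/|x-2h\omega|$. This gives $\alpha_{w_s}(x)\ge|x-2h\omega|-a$ whenever $x\cdot\omega>h_D$, and by continuity at $x_0$. But
$$|x_0-2h\omega|^2=|x_0|^2+4h(h-h_D)>|x_0|^2,$$
so $\alpha_{w_s}(x_0)>\ell(x_0)$. This contradicts (\ref{first}) and completes the proof of Theorem \ref{expo}.\qed

\appendix
\section{Appendix. Finite propagation speed for weak solutions}

We prove Lemma \ref{speed}. Since $p=0$ for $t\le0$, we may replace $\varphi$ by $\vartheta\min\{\max\{\varphi,0\},M_0\}-\varepsilon$, and let $\vartheta\uparrow1$, $M_0\to\infty$ and $\varepsilon\downarrow0$ at the end. Thus we assume that $\varphi$ is bounded, $|\nabla\varphi|\le\vartheta<1$, and $p$ is source free in $\{t<\varphi+\varepsilon\}$.

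For $k\ge1$ put $\mu(r)=\int_0^{\max\{r,0\}}se^{ks}ds$. Then $\mu'$ is locally Lipschitz and $\mu''\ge k\mu'\ge0$. Below, $\mu$, $\mu'$ and $\mu''$ are evaluated at $\varphi(x)-t$. We set
$$E=\int_\R\!\int_\Omega\mu'\big(|\partial_tp|^2+|\nabla p|^2\big)dx\,dt,\qquad M=\int_\R\!\int_\Omega\mu'p^2\,dx\,dt.$$
After a cutoff at infinity, $\phi=\mu\,\partial_tp$ can be used in (\ref{weak}). Integrating by parts in $t$, we obtain
$$E+2\int_\R\!\int_\Omega\mu'\,\partial_tp\,\nabla\varphi\cdot\nabla p\,dx\,dt+\int_\R\!\int_{\Gamma^n}\big(2\mu\lambda_1|\partial_tp|^2+\mu'\lambda_0p^2\big)dS_x\,dt=0.$$
Since $\lambda_1\ge0$, this gives
\begin{equation}\label{energy}
(1-\vartheta)E\le\|\lambda_0\|_{L^\infty(\Gamma^n)}\int_\R\!\int_{\partial D}\mu'p^2\,dS_x\,dt.
\end{equation}
Another integration by parts in $t$ yields
$$kM\le\int_\R\!\int_\Omega\mu''p^2\,dx\,dt=2\int_\R\!\int_\Omega\mu'p\,\partial_tp\,dx\,dt\le2\sqrt{ME},$$
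and hence $M\le4k^{-2}E$. We apply the trace inequality from $W^{1,1}(\Omega)$ to $L^1(\partial D)$ to the function $\mu'p^2$ and find
$$\int_\R\!\int_{\partial D}\mu'p^2\,dS_x\,dt\le C\Big(M+2\sqrt{ME}+\int_\R\!\int_\Omega\mu''p^2\,dx\,dt\Big)\le\frac{12C}{k}E,$$
where $C$ depends only on $\Omega$. For large $k$, (\ref{energy}) forces $E=0$, and then $M=0$. Thus $p=0$ for $t<\varphi(x)$.\qed

\end{document}
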